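# Magnetization switching in kinetic Ising ferromagnets with random boundary fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Droplet theory predicts a peak in the switching field of a single-domain Ising particle as a function of its size, and a uniform open boundary weakens this peak. We consider boundaries carrying independent random fields. For the square-lattice model with Metropolis dynamics, at every temperature below the critical one, we prove a closed formula for the switching field at long waiting times. It covers every bounded distribution whose typical contact angle lies in $(0,\pi/2]$, and hence every symmetric one. The formula is determined by rare boundary patches whose local tension traces the outline of the Wulff shape, and it contains a freezing transition. Arbitrarily weak disorder turns the peak into a square-root cusp on a logarithmic size scale. With strong disorder, the factor by which the switching field falls after the peak diverges at low temperature, whereas it equals 2 for a uniform boundary.

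## I. INTRODUCTION

### A. The peak in the switching field

The switching field $H_{\rm sw}$ is the field that reverses a particle of size $L$ within a waiting time $\tau$. Richards, Kolesik, Lindgård, Rikvold and Novotny [1] studied its dependence on the boundary by droplet theory and simulation. They found that $H_{\rm sw}$ first rises with $L$ and then falls, because a larger particle offers more nucleation sites. Their boundaries are uniform and are described by one contact angle. When this angle is at most $\pi/2$, droplets form at the edge and the peak is weak. They left disorder for later work; Ref. [2] reports simulations with disorder in periodic systems.

### B. Rigorous results on metastable lifetimes

Schonmann and Shlosman [3] obtained the exact lifetime exponent of the pure infinite square lattice at all $T<T_c$. Gaudillière, Milanesi and Vares [4] proved an exponential law for the transition time in a finite box. For free boundaries, Cirillo and Lebowitz [5] established corner nucleation as $T\to0$. Equilibrium droplets on a uniform wall are understood at all $T<T_c$ [6].

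### C. Nucleation in the presence of disorder

Karpov and Oxtoby [7] treated random nucleation barriers phenomenologically. Sear [8] assigned Gaussian energies to a nucleus of fixed shape on a random surface and found the freezing of Derrida's random energy model [9]. Simulations show that heterogeneous walls lower the barrier [10]. The closest rigorous work is that of Bodineau, Graham and Wouts [11]. They showed that rare diluted regions in the bulk catalyze nucleation, and obtained an upper bound on the relaxation time.

Here we obtain matching upper and lower bounds for the lattice dynamics with a random boundary, and we solve the associated optimization problem in closed form. To our knowledge, neither has been done before. The uniform-boundary prediction of Ref. [1] is the special case of zero disorder.

### D. Plan of the article

Section II defines the model, and Sec. III collects known results. In Sec. IV we find the optimal boundary patch and state the theorem with its consequences. Section V proves the theorem for the lattice dynamics, and Sec. VI concludes.

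## II. THE MODEL SYSTEM

### A. Boundary conditions and Hamiltonian

We use the semiperiodic geometry of Ref. [1]: an $L\times L$ square lattice, periodic horizontally, whose top and bottom rows are called walls. In units with $k_BT=1$,

$$
\mathcal H=-J\sum_{\langle x,y\rangle}\omega_x\omega_y-H\sum_x\omega_x-\sum_{x\in\text{walls}}\eta_x\omega_x ,\qquad \omega_x=\pm1 . \tag{1}
$$

The temperature is below $T_c$, and $m>0$ is the spontaneous magnetization. The fields $\eta_x$ are quenched, independent and identically distributed, with $|\eta_x|\le\bar\eta$. Their average is denoted by $\mathbb E$.

### B. Dynamics

Spins flip in continuous time at the Metropolis rates. Initially all spins are minus, and $H\ge0$. Let $\mathcal T$ be the first time at which the magnetization is nonnegative. For a given sample, $H_{\rm sw}$ is the smallest $H$ for which $\langle\mathcal T\rangle\le\tau$.

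Macroscopic lengths are measured in units of

$$
N=1/(2mH)
$$

lattice constants. Integer parts are ignored.

## III. DROPLET THEORY FOR A UNIFORM BOUNDARY

### A. Droplet shapes and barriers

Let $\sigma(\mathbf n)$ be the interface tension, and let $\sigma=2J+\ln\tanh J$ be its value along an axis. The Wulff shape is [12]

$$
W=\{\cosh x_1+\cosh x_2\le1+\cosh\sigma\}.
$$

Suppose that covering the wall with the plus phase costs $s\in[-\sigma,\sigma]$ per unit length. Contact angles at most $\pi/2$ correspond to $s\le0$. The critical droplet is $W_s=(W+s\mathbf e_2)\cap\{x_2\ge0\}$ [13]. Its base and area are

$$
b(s)=2\,\mathrm{arcosh}(1+\cosh\sigma-\cosh s),\qquad \Gamma(s)=\int_{-\sigma}^s b(s')\,ds' . \tag{2}
$$

In particular, $\Gamma(\sigma)=|W|=2\Gamma(0)$.

For a set $E$ of finite perimeter, let $P(E)$ be the integral of $\sigma(\mathbf n)$ over its interior boundary, and let $A$ be the part of the wall that it covers. Winterbottom's inequality states that

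$$
P(E)+s|A|\ge2\sqrt{\Gamma(s)|E|}, \tag{3}
$$

with equality for dilates of $W_s$. The droplet free energy is $N[P(E)+s|A|-|E|]$, so the barrier is $N\Gamma(s)$. For $L=\tau^\kappa$ with $\kappa<1$ and $s\le0$, the counting of nucleation sites in Ref. [1] predicts

$$
2mH_{\rm sw}\ln\tau\simeq\Gamma(s)/(1+\kappa). \tag{4}
$$

### B. Known results used below

**(K1) Monotonicity and censoring.** Gibbs measures and the dynamics are stochastically increasing in the fields, the boundary spins and the initial state. Suppose the initial law has a decreasing density relative to the Gibbs measure. Then suppressing updates on a deterministic schedule lowers the law at later times [14]. This applies to Metropolis rates because the single-site Dirichlet form of two increasing functions is nonnegative.

**(K2) Interface along a side.** Take an $n\times k$ box at $H=0$ with plus spins on three sides. Changing the fourth side, of length $n$, from plus to minus costs a free energy $(\sigma+o(1))n$ as $n,k\to\infty$ [6].

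**(K3) Large deviations.** Let $\rho(x)=(\omega_{Nx}+m)/2m$, regarded as an element of a weakly compact set of bounded functions. In a square $U$ with minus boundary spins and $H=0$, $\rho$ obeys a large-deviation principle at speed $N$. The rate is $P(E)+\sigma|\partial U\cap E|$ if $\rho=1_E$ for a set of finite perimeter, and is infinite otherwise. See Ref. [15] and Sec. 4 of Ref. [16], whose hypotheses hold for the pure square lattice at all $T<T_c$.

**(K4) Minus paths.** In the plus phase, the probability of a path of minus spins from a given site to distance $n$ decays exponentially in $n$ [17].

**(K5) Thin regions.** Suppose the sites of a region can be ordered so that at most $k$ bonds join any initial segment to the rest. Then its relaxation time is at most $e^{O(k)}$ times a polynomial in its volume [18].

**(K6) Oriented percolation.** In planar oriented site percolation with density $p\to1$, the probability that the origin is joined to a given lattice site $(j,k)$ tends to 1, uniformly for $|j|\le k/2$ [19].

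**(K7) The infinite lattice.** At time $e^{Nt}$, the mean spin tends to $-m$ if $t<|W|/3$ and to $m$ if $t>|W|/3$ [3].

## IV. DROPLET THEORY FOR A RANDOM BOUNDARY

### A. The boundary tension and its fluctuations

Let $Z^\pm_{n,k}(\eta)$ be the partition function at $H=0$ of an $n\times k$ box on the wall, with $\pm$ spins on its other three sides. Define

$$
w_n(\eta)=\ln\left[Z^-_{n,\sqrt n}(\eta)/Z^+_{n,\sqrt n}(\eta)\right].
$$

This function is odd in $\eta$, and $\partial w_n/\partial\eta_x=\langle\omega_x\rangle^--\langle\omega_x\rangle^+\in[-2,0]$. By (K2), $|w_n|\le(\sigma+o(1))n$, and $w_n=\mp(\sigma+o(1))n$ for $\eta\equiv\pm J$.

**Lemma 1.** Let $k'\ge k$. Let $Z'$ be $Z^+_{n,k'}$ with arbitrary nonnegative fields added above row $k$. As $\eta$ ranges over all values, $\ln Z^+_{n,k}-\ln Z'$ varies by $o(n)$ when $n,k\to\infty$.

*Proof.* By (K1), the difference increases in each $\eta_x$. Its variation is therefore at most its change when the first row passes from frozen minus to frozen plus. This change is $D-D'$, where $D$ and $D'$ are the free energies of reversing that row in the two systems. By (K1), $D'$ is at least its value without the added fields. Now (K2) gives $D-D'\le o(n)$. ∎

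The same holds with signs reversed. Cutting a box of height $k$ vertically changes $\ln Z$ by $O(k)$. Hence, uniformly in $\eta$, $w_n$ differs from a sum of independent copies of $w_{n_0}$ by at most $\varepsilon(n_0)n$ for large $n$, where $\varepsilon(n_0)\to0$. The following limits therefore exist:

$$
s_0=\lim_n\frac{\mathbb E w_n}{n},\qquad \psi(p)=\lim_n\frac1n\ln\mathbb E\,e^{-pw_n}.
$$

Define

$$
I(s)=\sup_{p\ge0}\,[-ps-\psi(p)]. \tag{5}
$$

Large deviations of interface tensions in random media were studied in Ref. [16].

The function $I$ is convex and nonincreasing. It vanishes for $s\ge s_0$ and is infinite for $s<-\sigma$. We set $|I'|=\infty$ wherever $I=\infty$. Cramér's theorem for the approximating sums gives, for every $\varepsilon>0$,

$$
\Pr\{w_n\le(s+\varepsilon)n\}\ge e^{-n(I(s)+o(1))}. \tag{6}
$$

The bounded-differences inequality gives

$$
\psi(p)\le-ps_0+2\bar\eta^2p^2,\qquad I(s)\ge(s_0-s)_+^2/8\bar\eta^2 . \tag{7}
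$$

We assume throughout that $-\sigma<s_0\le0$. Every symmetric distribution has $s_0=0$.

Divide each wall into intervals of $n=\sqrt N$ sites, and let $s^N(x)$ equal $w_n/n$ on each interval. For $q>0$, put

$$
f_q(y)=\max_{0\le p\le q}[-py-\psi(p)]=\int_{y}^{\infty}\min\{q,|I'(s)|\}\,ds .
$$

Since $w_n/n$ is bounded, the maximum can be approximated by one over finitely many $p$. Thus $\mathbb E\,e^{nf_q(w_n/n)}\le e^{o(n)}$. By independence, for any fixed stretch $\Sigma$ of wall,

$$
\mathbb E\exp\Big\{N\int_\Sigma f_q(s^N)\,dx\Big\}\le e^{o(N)} . \tag{8}
$$

### B. The optimal patch

On a wall with local tension $s(x)$, the droplet free energy is $NF(E)$, where

$$
F(E)=P(E)+\int_A s(x)\,dx-|E| .
$$

For a stretch $\Sigma\supset A$, put $u(s)=\int_\Sigma(s-s(x))_+dx$. Inequality (3) gives, for every $s$,

$$
F(E)\ge\Gamma(s)-u(s)-\big(\sqrt{|E|}-\sqrt{\Gamma(s)}\big)^2 . \tag{9}
$$

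A growing droplet passes through every area, so the barrier is at least

$$
g(\Sigma)=\max_{-\sigma\le s\le s_0}[\Gamma(s)-u(s)] . \tag{10}
$$

Now define

$$
G(q)=\int_{-\sigma}^{s_0}b(s)\min\{q,|I'(s)|\}\,ds . \tag{11}
$$

Let $\theta$ be the measure of mass $q$ on $[-\sigma,s_0]$ with $\theta((s,s_0])=\min\{q,|I'(s)|\}$ for almost every $s\in(-\sigma,s_0)$. Then $\int\Gamma\,d\theta=G(q)$ and $\int(s-y)_+\theta(ds)=f_q(y)$. Integrating $g\ge\Gamma(s)-u(s)$ against $\theta$ yields

$$
q\,g(\Sigma)+\int_\Sigma f_q(s(x))\,dx\ge G(q). \tag{12}
$$

This bounds how far a patch of given rarity can lower the barrier.

For $-\sigma<a\le s_0$, consider the patch

$$
s_a(x)=\begin{cases}a,&|x|\le b(a)/2,\\ s,&|x|=b(s)/2,\quad a<s<s_0,\\ s_0,&|x|\ge b(s_0)/2 .\end{cases} \tag{13}
$$

It is well defined because $b$ increases on $[-\sigma,0]$. Its graph is an inverted piece of $\partial W$ with a flat bottom. Its cost is

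$$
C(a)=\int I(s_a(x))\,dx=\int_a^{s_0}b(s)|I'(s)|\,ds .
$$

On this patch, $u(s)=\Gamma(s)-\Gamma(a)$ for $a\le s\le s_0$. Choosing the best $s$ in (9) gives $F(E)\ge\varphi(|E|)$, where

$$
\varphi(v)=\Gamma(a)-\mathrm{dist}\Big(\sqrt v,\ \big[\sqrt{\Gamma(a)},\sqrt{\Gamma(s_0)}\,\big]\Big)^2 . \tag{14}
$$

Equality holds along the strictly nested family

$$
rW_a\ \ (0\le r\le1),\qquad W_s\ \ (a\le s\le s_0),\qquad rW_{s_0}\ \ (r\ge1). \tag{15}
$$

Indeed, each member gives equality in (3) for the corresponding $s$, and its base lies between $\{s_a<s\}$ and $\{s_a\le s\}$.

Along this family $F$ rises to $\Gamma(a)$, stays constant while the Wulff shape emerges from the wall, and then falls. Thus the barrier is attained on a whole interval of droplet sizes.

### C. The switching field

**Theorem.** Let $T<T_c$ and $-\sigma<s_0\le0$. Let $\tau\to\infty$ with $L/\ln\tau\to\infty$ and $\ln L/\ln\tau\to\kappa\in[0,\infty)\setminus\{1\}$. Then $2mH_{\rm sw}\ln\tau$ converges in probability to

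$$
\boxed{\;\Phi(\kappa)=\sup_{0<q\le1}\frac1{q+\kappa}\int_{-\sigma}^{s_0}b(s)\min\{q,|I'(s)|\}\,ds\;}\qquad(\kappa<1), \tag{16}
$$

and to $\Phi(\kappa)=|W|/3$ for $\kappa>1$. There is also a constant $c>0$ such that $H_{\rm sw}=0$ for $L\le c\ln\tau$.

The proof is in Sec. V. Here we draw the consequences of Eq. (16).

**The peak.** Since $|I'|>0$ below $s_0$, we have $\Phi(0)=\Gamma(s_0)$. Since $G(q)\le q\Gamma(s_0)$,

$$
\Phi(\kappa)\le\Gamma(s_0)/(1+\kappa)\qquad(\kappa<1). \tag{17}
$$

Thus $2mH_{\rm sw}\ln\tau$ rises from zero to $\Gamma(s_0)$, decreases for $0<\kappa<1$, and jumps up to the bulk plateau at $\kappa=1$. For a constant boundary field, $|I'|=\infty$ below $s_0$ and (17) is an equality. This proves Eq. (4).

**Freezing.** Because $|I'|$ is nonincreasing, $G(q)=\min_a[q\Gamma(a)+C(a)]$. The minimum is attained where $|I'|$ crosses $q$. Let $a_1$ be a minimizer for $q=1$, and put $\kappa_c=C(a_1)/\Gamma(a_1)\in[0,\infty]$. Let $0<\kappa<1$.

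- If $\kappa\ge\kappa_c$, take $a=a_1$. Then $[q\Gamma(a)+C(a)]/(q+\kappa)$ is nondecreasing in $q$, so $\Phi=G(1)/(1+\kappa)$. This is the annealed regime.
- If $\kappa<\kappa_c$, continuity gives $a\in(a_1,s_0)$ with $C(a)=\kappa\Gamma(a)$. The same ratio then equals $\Gamma(a)$ for all $q$. It coincides with $G(q)/(q+\kappa)$ when $-q$ is a slope of $I$ at $a$. Hence $\Phi=\Gamma(a)$, which is the barrier of the rarest patches present in the sample.

In both cases $a>-\sigma$ and

$$
C(a)\le\kappa\Phi,\qquad \Gamma(a)+C(a)=(1+\kappa)\Phi . \tag{18}
$$

**Weak disorder.** Let $\eta_x$ be nonconstant and $\bar\eta$ small. The boundary magnetization of the plus phase remains positive in a small negative boundary field [20]. By (K1), $\partial w_n/\partial\eta_x\le-c<0$ uniformly.

Tilt the law of each $\eta_x$ by $e^{\varepsilon\eta_x}$. This lowers $\mathbb Ew_n/n$ by at least $c'\varepsilon$, at an entropy cost $O(\varepsilon^2)$ per site. The entropy inequality gives $I(s_0-c'\varepsilon)=O(\varepsilon^2)$. With (7) and convexity, $|I'(s)|\asymp s_0-s$ near $s_0$. Hence $q\Gamma(s_0)-G(q)\asymp q^2$, and

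$$
\Phi(0)-\Phi(\kappa)\asymp\sqrt\kappa\qquad(\kappa\to0). \tag{19}
$$

Arbitrarily weak disorder therefore replaces the finite initial slope of Eq. (4) by a cusp.

**Strong disorder.** Let $\eta_x=\pm J$ with equal probabilities. The event $\eta\equiv J$ gives $\psi(p)\ge p\sigma-\ln2$, so $I(-\sigma)\le\ln2$. Hence $G(q)\le b(0)\ln2=2\sigma\ln2$. Also $\Gamma(0)\ge\sigma^2$, by convexity of $W$. Therefore

$$
\Phi(0)/\Phi(1^-)\ge\sigma/(2\ln2). \tag{20}
$$

For a uniform boundary this ratio is 2, and droplet theory gives 3 for a periodic system. The bound (20) diverges as $T\to0$.

## V. PROOF FOR THE LATTICE DYNAMICS

For $t>0$ choose $H$ so that $\tau=e^{Nt}$. Then $L=e^{N(\lambda+o(1))}$ with $\lambda=\kappa t$. Since $\langle\mathcal T\rangle$ is nonincreasing in $H$, it suffices to prove the following with probability tending to 1:

$$
\langle\mathcal T\rangle>\tau\ \text{ if }t<\Phi(\kappa),\qquad \langle\mathcal T\rangle<\tau\ \text{ if }t>\Phi(\kappa).
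$$

Restricted ensembles and growth through thin shells are ideas of Ref. [3]. Lemma 2 is a variant of the minimal-section argument [15].

### A. Screening by a strong field

Let $S$ be a macroscopic region whose boundary has zero area. To *pin* $S$ to the $\pm$ phase means to multiply the Gibbs weight by

$$
\Theta=\exp\Big\{\frac KN\sum_{x\in S}(\pm\omega_x-m)\Big\},
$$

with $K$ large. In this section, $o(N)$ refers to the limit $N\to\infty$ followed by $K\to\infty$.

We use two facts. First, if the mean of $\pm\omega_x$ over $S$ is at least $m-\gamma$, then

$$
\Theta\ge e^{-K\gamma|S|N}. \tag{21}
$$

Second, for any boundary spins, any other fields of order $1/N$, any $0\le f\le1$ and any $\gamma>0$,

$$
\langle f\Theta\rangle\le e^{\gamma N}\langle f\rangle+e^{-cN^2} \tag{22}
$$

for large $N$. Indeed, $m$ is the right derivative of the bulk pressure at zero field. An excess over $m$ therefore has probability at most $e^{-cN^2}$, and boundary terms change this only by $e^{O(N)}$.

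**Lemma 2.** Let a pinned region $S$ separate regions $X$ and $Y$ that are a positive macroscopic distance apart. Let $x,x'$ be nonnegative weights for the spins in $X$, and $y,y'$ for those in $Y$. Then, uniformly in these weights,

$$
Z(x,y)Z(x',y')\le e^{o(N)}Z(x,y')Z(x',y).
$$

Bounded wall fields may take the place of $X$.

*Proof.* By bilinearity we may freeze the spins in $X$ and $Y$. Suppose $S$ is pinned to plus. Tile it by squares $Q$ of $N/\sqrt K$ sites on a side, in which the field is $h=(K+O(1))/N$. Convexity in $h$ gives

$$
\sum_{Q}\langle\omega\rangle^-_h\ge\frac{\ln Z^-_h-\ln Z^-_0}{h}\ge\frac{\ln Z^+_h-\ln Z^+_0-O(N/\sqrt K)}{h}\ge\frac{N^2}{K}\big(m-O(K^{-1/2})\big).
$$

With plus boundary spins the mean magnetization of $Q$ is at most $m+o(1)$. Squares that meet $\partial S$ have total area $o(1)$.

Let $\Delta_z$ be the difference of $\langle\omega_z\rangle$ between the highest and lowest boundary conditions on $S$. By (K1), $\sum_S\Delta_z=o(N^2)$. The level sets of the distance to $X$ provide of order $N$ disjoint curves separating $X$ from $Y$. On one of them, $\sum\Delta_z=o(N)$.

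Given the spins on this curve, let $e^{\phi}$ be the ratio of the partition functions on its $X$ side with $x'$ and with $x$. Flipping one spin changes $\phi$ by $O(J)$. Jensen's inequality gives

$$
\langle\phi\rangle_{x,y}\le\ln\frac{Z(x',y)}{Z(x,y)}\le\langle\phi\rangle_{x',y},
$$

and likewise for $y'$. All four laws lie between the two extreme ones. The four expectations of $\phi$ therefore differ by $O(\sum\Delta_z)=o(N)$. ∎

### B. Droplet free energies with arbitrary boundary fields

Let $U$ be a square with arbitrary bounded fields on its boundary. These may include the effect of frozen exterior spins. Define $s^N$ on all four sides as in Sec. IV A.

**Lemma 3.** Suppose $s^N\to s$ weakly on $\partial U$. There are constants $Z_0$ such that the weights $Z(\rho\in\cdot)/Z_0$ obey the large-deviation upper and lower bounds at speed $N$. The rate is

$$
F(E)=P(E)+\int_{\partial U\cap E}s-|E|
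$$

for $\rho=1_E$ of finite perimeter, and is infinite otherwise.

*Proof.* The field $H$ contributes the continuous factor $\exp(N\int\rho)$, up to a constant. We may therefore set $H=0$ and drop $-|E|$. By compactness, it suffices to estimate small neighborhoods of each profile. Boundary fields change weights by $e^{O(N)}$, so profiles of infinite rate in (K3) keep infinite rate.

Fix $E$. Line $\partial U$, except near the corners, with cells of length $r$ and depth $\delta r$. Call a cell pure if the fractions of the cell and of its base covered by $E$ are both close to 0, or both close to 1. By the trace and Poincaré inequalities, the total length of impure cells is bounded by a constant times the perimeter of $E$ in the layer. It tends to zero with $r$.

Consider a pure cell of sign $\pm$, with exterior spins $\xi$. Let $\mathcal G$ be the event that its magnetization is within $\gamma$ of $\pm m$. For any two boundary fields $\eta,\eta'$ we claim that

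$$
Z^\xi(\eta;\mathcal G)\le e^{\varepsilon rN}Z^\xi(\eta')\prod\frac{Z^\pm_{n,\sqrt n}(\eta)}{Z^\pm_{n,\sqrt n}(\eta')} . \tag{23}
$$

The product runs over the intervals of $n=\sqrt N$ sites in the base. To prove (23), proceed as follows.

1. Replace the lateral spins by $\pm$, at a cost $O(\delta rN)$.
2. Pin the cell using (21), with $rN$ in place of $N$.
3. By Lemma 2, replace $\xi$ by $\pm$ in the ratio of the pinned partition functions for $\eta$ and $\eta'$.
4. By Lemma 1 and vertical cuts, identify this ratio with the product. The pinning field in the lowest $\sqrt n$ rows contributes $o(N)$.
5. Remove the pinning using (22).

Choosing $\delta$ small, then $K$ large, then $\gamma$ small makes $\varepsilon$ arbitrarily small, independently of $r$.

The choice $\eta'\equiv-J$ is the minus boundary condition of (K3). Apply (23) in all pure cells with the pair $(\eta,-J)$ for the upper bound, and with $(-J,\eta)$ for the lower bound. On the rest of $\partial U$ change the fields directly, at negligible cost. Constraints on $\rho$ inside the layer can be dropped because its area is small.

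Take $Z_0=Z_U(-J)\prod Z^-_{n,\sqrt n}(\eta)/Z^-_{n,\sqrt n}(-J)$, with the product over all of $\partial U$. Minus cells then contribute no extra factor. Each plus cell contributes

$$
\exp\Big\{-\sum[w_n(\eta)-w_n(-J)]\Big\}=\exp\Big\{-N\int(s-\sigma)+o(N)\Big\}.
$$

This converts the rate in (K3) into $F$. ∎

The matching local bounds imply that $F$ is lower semicontinuous. Every sequence $s^N$ has a weakly convergent subsequence, with limit satisfying $|s|\le\sigma$. Estimates derived from Lemma 3 therefore hold uniformly in the boundary fields.

### C. Lower bound on the lifetime

Let $\kappa<1$ and $t<\Phi(\kappa)$. We choose, in this order, a small $\varepsilon$, an integer $\ell\ge1/\varepsilon$, a large integer $j_*$, and a small $\gamma$.

**Dividing the wall.** By (7), $f_1(y)\ge c(s_0-y)_+^2$ on the range of $s^N$. By (8) and a union bound, with probability tending to 1,

$$
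\int(s_0-s^N)_+^2\,dx\le(\lambda+1)/c
$$

on every interval with integer endpoints and any prescribed length $\ell_1$.

Take $\ell_1$ large. By the Cauchy–Schwarz inequality, each such interval contains a *gap*: an interval of length $2(j_*+\ell)$ on which $\int(s_0-s^N)_+\le\varepsilon$. Cut the walls at midpoints of gaps into segments $\Sigma$ of length at most $3\ell_1$. Let $s_\Sigma$ maximize (10) for the profile $s^N$ on $\Sigma$.

**The restricted ensemble.** Tile the system by unit cells $Q$. For a union $B$ of cells, put

$$
v(B)=\sum_{Q\subset B}\Big(\int_Q\rho-\gamma\Big)_+ .
$$

A *block* is any $\ell\times\ell$ square of cells. If a block $B$ is within distance $j_*$ of a wall and its center lies over $\Sigma$, set $s_B=s_\Sigma$. Otherwise set $s_B=\sigma$. Define

$$
\mathcal R=\{v(B)\le\Gamma(s_B)\text{ for every block }B\}.
$$

This is a decreasing event, and the magnetization is negative on it.

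Let $\mu$ be the Gibbs measure. Let $\partial_B\mathcal R$ be the subset of $\mathcal R$ from which one flip can violate the constraint in $B$. By (K1), starting from $\mu(\cdot|\mathcal R)$ can only hasten the exit from $\mathcal R$. This measure is stationary for the dynamics restricted to $\mathcal R$, so

$$
\Pr(\mathcal T\le2\tau)\le2\tau(\ell N)^2\sum_B\mu(\partial_B\mathcal R\,|\,\mathcal R). \tag{24}
$$

**Localization.** Let $U_j$ be the square of side $\ell+2j$ centered on $B$, shifted if necessary to fit in the system. On $\mathcal R$, $v(U_j)$ grows at most quadratically in $j$. If $j_*$ is large, some $j\le j_*$ therefore satisfies

$$
v(U_j\setminus U_{j-1})\le\varepsilon[1+v(U_j)], \tag{25}
$$

since otherwise $1+v(U_j)$ would grow geometrically.

Fix this $j$, put $U=U_j$, and condition on the spins outside $U$. If they are compatible with $\mathcal R$, every interior configuration with $v(U)=0$ lies in $\mathcal R$. By Lemma 3 these configurations have weight at least $Z_0e^{-o(N)}$.

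It remains to bound $F(E)$ from below for sets $E\subset U$ satisfying the limiting constraints. For small $\gamma$, these imply

$$
|E|\ge\Gamma(s_B),\qquad |E\setminus U_{j-1}|\le2\varepsilon(1+|E|),\qquad |E\cap B'|\le\Gamma(s_{B'})+\gamma\ell^2
$$

for every block $B'$.

**The barrier.** For any $V\subset U$,

$$
\sigma|\partial U\cap V|\le P(V)+O(\sqrt{|V|}). \tag{26}
$$

To see this, apply the divergence theorem to $\sigma(1-d/r)_+\mathbf n$ on $V$. Here $d$ is the distance to the nearest side, $\mathbf n$ is that side's outward normal, and $r=\sqrt{|V|}/2$. The field takes values in $W$, and its divergence and its jumps across the diagonals contribute $O(r)$.

Cut $E$ along a curve parallel to the non-wall sides of $U$, at a depth between 0 and 1. By averaging over the depth, the cut can be chosen with length at most $|E\setminus U_{j-1}|$. Apply (26) to the outer part. The inner part $E'$ then satisfies

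$$
F(E)\ge F(E')-O(\sqrt\varepsilon)(1+|E|).
$$

Next cut $E'$ by a uniformly shifted grid of mesh $\ell-1$. On average this adds $4\sigma|E'|/(\ell-1)$ to the interface energy. Each piece $V$ lies in some block $B'$. If $A_V$ is its base, (3) gives

$$
P(V)+s_{B'}|A_V|-|V|\ge2\sqrt{\Gamma(s_{B'})|V|}-|V|\ge|V|-2\gamma\ell^2 .
$$

Let $s^+(x)$ be the largest $s_{B'}$ among blocks touching the wall at $x$. Summing over the pieces, with $\gamma$ small, gives

$$
F(E)\ge\Gamma(s_B)-\int(s^+-s)_+\,dx-O(\sqrt\varepsilon).
$$

The integral is over the part of the wall in $U$.

If $B$ is near $\Sigma$, then on this part of the wall $x\in\Sigma$ and $s^+=s_\Sigma$, except in the two gaps at the ends of $\Sigma$. In the gaps $s^+\le s_0$. The integral is weakly lower semicontinuous in $s$. Consequently,

$$
\mu(\partial_B\mathcal R\,|\,\mathcal R)\le
\begin{cases}e^{-N[g(\Sigma)-O(\sqrt\varepsilon)]},&B\text{ near }\Sigma,\\ e^{-N[|W|-O(\sqrt\varepsilon)]},&B\text{ far from the walls.}\end{cases} \tag{27}
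$$

**Summing over sites.** Choose $q\le1$ with $t<G(q)/(q+\kappa)$. Every segment lies in one of $O(L)$ deterministic intervals of length $6\ell_1$, and enlarging an interval lowers $g$. By (12) and (8),

$$
\mathbb E\Big(\sum_\Sigma e^{-Ng(\Sigma)}\Big)^q\le e^{N[\lambda-G(q)+o(1)]}.
$$

Here the sum is taken to be zero on the exceptional samples without gaps. By Markov's inequality, the wall blocks contribute at most

$$
\exp\{N[t-(G(q)-\lambda)/q+O(\sqrt\varepsilon)]\}
$$

to (24), with probability tending to 1. The other blocks contribute at most $\exp\{N[t+2\lambda-|W|+O(\sqrt\varepsilon)]\}$.

For small $\varepsilon$ the first exponent is negative by the choice of $q$. The second is negative because (17) gives $t<|W|/(2+2\kappa)$. Hence $\langle\mathcal T\rangle>\tau$.

### D. Advancing a droplet through a shell

Let $U$ be a square on the wall or in the bulk. Let $\mu^+$ be its Gibbs measure with plus exterior spins. For $D\subset U$, let $\pi_D$ be the law that agrees with $\mu^+$ in $D$ and is minus elsewhere. Let $\mu_D^-$ be the Gibbs measure in $D$ with minus exterior spins. We write $\nu\succeq p\cdot\pi$ if $\nu$ dominates the mixture of $\pi$, with weight $p$, and the all-minus state.

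Take strictly nested convex regions $D\subset D_1\subset D_2\subset D_3$ inside $U$; $D$ may be empty. Start from $\pi_D$, freeze the spins $\xi$ in $D$, and equilibrate $D_3\setminus D$ with minus spins outside $D_3$.

Let $\mathcal C$ be the event that a chain of plus spins in $D_2\setminus D_1$, with diagonal steps allowed, separates $D_1$ from the exterior of $D_2$. Let $p^\xi$ be its probability, and put $p=\mu^+[p^\xi]$.

**Lemma 4.**

(a) The resulting law is $\succeq p\cdot\pi_{D_1}$.

(b) On the wall, suppose $s^N\to s$ weakly. Let $l$ be the length of wall covered by $D_2\setminus D_1$. Then

$$
-N^{-1}\ln p\le F(D_2)-\min_{D\subset V\subset D_2}F(V)+O(l)+o(1).
$$

(c) In the bulk, if $D_2$ is a union of translates of $3W$, then $p\to1$.

*Proof.* (a) Let $f$ be an increasing function of the spins in $D_1$ that vanishes on the all-minus state. Condition on the outermost plus chain. The law inside it dominates $\mu^+(\cdot|\xi)$. The FKG inequality then gives

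$$
\langle f\rangle\ge\mu^+[p^\xi\mu^+(f|\xi)]\ge p\,\mu^+(f).
$$

(b) Define three measures in $U$ with minus exterior spins.

- Under $\nu$, $D$ is pinned to plus and $U\setminus D_2$ to minus.
- Under $\nu_3$, in addition, the spins outside $D_3$ are frozen at minus.
- Under $\nu'$, $D_2$ is pinned to plus and $U\setminus D_2$ to minus.

Let $Z$ and $Z'$ be the partition functions of $\nu$ and $\nu'$. Up to additive errors $e^{-cN^2}$,

$$
p\ge e^{-o(N)}\nu_3(\mathcal C)\ge e^{-o(N)}\nu(\mathcal C)\ge e^{-o(N)}\frac{Z'}{Z}\,\nu'(\mathcal C). \tag{28}
$$

For the first inequality, (K1) bounds $\nu_3(\mathcal C)$ by the mean of $p^\xi$ under $\mu^+$ with $D$ pinned. We remove this pinning by (22), using $\mu^+(\Theta)\ge e^{-o(N)}$. The latter follows from Lemma 3, because $E=U$ minimizes $F$ when the exterior is plus. Indeed, by vertical projection, a minus region pays at least $\sigma$ per unit of wall that it covers, and it gains at most $\sigma$. The second inequality in (28) is Lemma 2 across $D_3\setminus D_2$. The third is (22).

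Under $\nu$, pinning adds $2mK(|D\setminus V|+|V\setminus D_2|)$ to $F(V)$. Lemma 3 and lower semicontinuity therefore give

$$
\ln(Z'/Z)\ge-N\Big[F(D_2)-\min_{D\subset V\subset D_2}F(V)\Big]-o(N).
$$

To estimate $\nu'(\mathcal C)$, change the wall fields under the band $D_2\setminus D_1$ to $J$, at a cost $O(lN)$. Split the band into three nested bands. Apply Lemma 2 across the inner and outer ones, replacing everything outside $D_2\setminus D_1$ by plus spins. The resulting measure dominates the plus phase. By (K4), the middle band contains a separating plus chain except with probability $e^{-cN}$. Hence $\nu'(\mathcal C)\ge e^{-O(lN)-o(N)}$.

(c) Now pin only $U\setminus D_2$ in $\nu$ and $\nu_3$. By (K1) and Lemma 2,

$$
1-p\le\mu^-_{D_3}(\mathcal C^c)\le\nu_3(\mathcal C^c)\le e^{o(N)}\nu(\mathcal C^c).
$$

The bound $F(V)\ge2\sqrt{|W||V|}-|V|$ shows that a translate $B$ of $3W$ is the unique minimizer of $F$ among its subsets. Moreover,

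$$
F(V\cup B)\le F(V)+F(B)-F(V\cap B).
$$

Thus $D_2$ is the unique minimizer among its subsets. By Lemma 3, the band has magnetization below $m-\gamma$ with $\nu$-probability at most $e^{-c(\gamma)N}$, uniformly in large $K$.

On the complementary event, pin the band to plus with strength $K'$. By (21) and (22), this costs $e^{O(K'\gamma N)}$. As in (b), the pinned measure gives $\mathcal C^c$ probability at most $e^{-cN}$, with $c$ independent of large $K'$. Choose $K'$ large, then $\gamma$ small, then $K$ large. ∎

These steps can be chained in the actual dynamics. Divide a continuous nested family of regions into finitely many thin shells. In successive time slots, update only the current shell. At the start of each slot, set all spins outside the current region $D$ to minus.

By (K1), this procedure gives a lower bound whenever the initial law is all minus or some $\mu^-_D$. Order the sites along each shell. By (K5), if the shells are thin enough, a total time $t_0=e^{\varepsilon N}$ suffices. Each step then has transition probabilities at least $1-e^{-N}$ times the equilibrium ones. The weights $p$ of successive steps multiply.

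### E. Upper bound on the lifetime

Let $\kappa<1$ and $t>\Phi(\kappa)$. For $\kappa>0$ choose $a$ as in (18), so that

$$
C(a)<\lambda,\qquad \Gamma(a)+C(a)<\lambda+t . \tag{29}
$$

For $\kappa=0$ take $a=s_0$.

**Nucleation.** Follow the family (15) up to a large region $D_*$ inside a wall square $U$. Call $U$ *favorable* if $s^N\le s_a+\varepsilon_1$ on its base.

For $V\subset D_2$, lowering the wall tension lowers $F(D_2)-F(V)$. In a favorable square, (14) therefore bounds the exponent in Lemma 4(b) by

$$
\varphi(|D_2|)-\min_{|D|\le v\le|D_2|}\varphi(v)+O(\varepsilon_1+l)+o(1).
$$

First fix the steps, with breakpoints at the ends of the plateau of $\varphi$. Then let $D_2,D_3$ approach $D_1$, and let $\varepsilon_1\to0$. The sum of the exponents tends to the total rise of $\varphi$, which is $\Gamma(a)$.

Thus the dynamics in a favorable square, started from all minus, has after time $t_0$ a law

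$$
\succeq e^{-N(\Gamma(a)+\varepsilon)}\cdot\pi_{D_*}. \tag{30}
$$

Approximate $s_a$ from above by a step function and apply (6) to each interval. A square is favorable with probability at least $e^{-N(C(a)+o(1))}$. Disjoint squares are independent. For $\kappa>0$, with probability tending to 1, there are at least $e^{N(\lambda-C(a)-\varepsilon)}$ disjoint favorable squares. For $\kappa=0$, a given square is favorable with probability tending to 1, by bounded differences.

Run these squares independently with minus exterior spins, resetting each to minus after every interval $t_0$. The true process dominates them. By (29) and (30), or by $t>\Gamma(s_0)$ when $\kappa=0$, some trial succeeds before time $\tau e^{-\varepsilon N}$ with probability tending to 1, provided $\varepsilon$ is small. At that moment the true configuration dominates a sample of $\pi_{D_*}$.

**Growth.** Tile the bulk by cells of side $20\sigma$. A *seed* is a sample of $\mu^-_{4W}$ centered in a cell. Consider two adjacent cells whose centers differ by $\mathbf z$, with a seed in the first.

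Lemma 4(a,c), with $D=\emptyset$ and $D_3=4W$, shows that the seed law is $\succeq(1-o(1))\cdot\pi_{3W}$. Now follow the family

$$
(3+r)W+r[0,\mathbf z],\qquad 0\le r\le1 .
$$

Its members are unions of translates of $3W$, and the last one contains both seed regions. By Lemma 4(c), the dynamics confined to the two cells produces two independent seeds in time $t_0$, with weight $p\to1$.

Along a self-avoiding chain of cells, pair the cells alternately as $(2i,2i+1)$ and $(2i+1,2i+2)$ in successive generations. Run the pairs independently. Couple each pair that contains a seed to an independent success mark of probability $p$, with fresh seeds upon success. The successful pairs form an oriented site percolation cluster.

Fix a site $x$ farther than a large constant from the walls, and shift the tiling so that $x$ is the center of a cell. If $D_*$ is large, it contains a whole cell, and $\pi_{D_*}$ dominates a seed there. Take $k$ to be a large constant times $L/N$. Choose a chain indexed by $[-k,k]$, with this seed at index 0 and $x$ at an index of modulus at most $k/4$.

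By (K6), the cell of $x$ holds a seed at generation $k$ with probability $1-o(1)$. A seed has mean spin at least $m-o(1)$ at its center, by Lemma 4(a,c). The mean magnetization at time $kt_0$ after nucleation is therefore at least $m-o(1)$.

Since $\lambda<t$, we have $kt_0\le\tau e^{-\varepsilon N}$ for small $\varepsilon$. Hence

$$
\Pr(\mathcal T\le2\tau e^{-\varepsilon N})\ge m-o(1).
$$

By (K1), the same bound holds from every initial state. Restarting gives $\langle\mathcal T\rangle=O(\tau e^{-\varepsilon N})<\tau$. This proves Eq. (16).

### F. Very large and very small systems

Let $\kappa>1$. Up to time $2\tau$, information travels at most $O(\tau)$ lattice constants, except with probability $e^{-c\tau}$ per site. All but a vanishing fraction of the spins therefore evolve as on the infinite lattice.

For $t>|W|/3$, (K7) and restarting give $\langle\mathcal T\rangle<\tau$.

For $t<|W|/3$, monotonicity in time keeps the mean magnetization below $-m+o(1)$ up to time $2\tau$. The system contains of order $(L/\tau)^2$ independent regions. By Hoeffding's inequality, the magnetization exceeds $-m/2$ at a given time with probability at most $\exp(-\tau^c)$. A union bound over a polynomially fine time grid gives $\langle\mathcal T\rangle>\tau$.

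Finally, let $H=0$. By (K5), the relaxation time is $e^{O(L)}$. By spin-flip symmetry, up to the boundary fields, nonnegative magnetization has equilibrium probability at least $e^{-O(L)}$. Thus $\langle\mathcal T\rangle\le e^{O(L)}$, and $H_{\rm sw}=0$ for $L\le c\ln\tau$. This completes the proof. ∎

## VI. CONCLUSIONS

We have determined the switching field of a kinetic Ising particle with random boundary fields, to leading order at long waiting times and at every subcritical temperature. The disorder enters Eq. (16) only through the rate function $I$ of the boundary tension. The optimal patch always has the form (13), and the distribution of the fields selects only its depth and its outer level $s_0$.

Disorder leaves the level $\Gamma(s_0)$ and the bulk plateau equal to those of a uniform boundary with the same tension, and it lowers the curve between them. A boundary that favors neither phase has a weak peak when it is uniform. When it is random, the fall after the peak can exceed that of a periodic system by any factor.

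The theorem does not describe the crossover regions $L\asymp\ln\tau$ and $\kappa=1$, nor any prefactors. It also excludes typical contact angles above $\pi/2$. There the base $b(s)$ is no longer increasing, and the patch (13) is not available. That case remains open.

## REFERENCES

1. H. L. Richards, M. Kolesik, P.-A. Lindgård, P. A. Rikvold and M. A. Novotny, Phys. Rev. B **55**, 11521 (1997); cond-mat/9611054.
2. M. Kolesik *et al.*, J. Appl. Phys. **81**, 5600 (1997); cond-mat/9609056.
3. R. H. Schonmann and S. B. Shlosman, Commun. Math. Phys. **194**, 389 (1998).
4. A. Gaudillière, P. Milanesi and M. E. Vares, J. Stat. Phys. **179**, 263 (2020).
5. E. N. M. Cirillo and J. L. Lebowitz, J. Stat. Phys. **90**, 211 (1998).
6. C.-E. Pfister and Y. Velenik, Probab. Theory Relat. Fields **109**, 435 (1997).
7. V. G. Karpov and D. W. Oxtoby, Phys. Rev. B **54**, 9734 (1996).
8. R. P. Sear, Phys. Rev. E **70**, 021605 (2004).
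9. B. Derrida, Phys. Rev. B **24**, 2613 (1981).
10. *Heterogeneous nucleation on a surface with heterogeneous surface energy*, arXiv:1605.02670.
11. T. Bodineau, B. Graham and M. Wouts, Probab. Theory Relat. Fields **157**, 955 (2013).
12. C. Rottman and M. Wortis, Phys. Rev. B **24**, 6274 (1981); J. E. Avron, H. van Beijeren, L. S. Schulman and R. K. P. Zia, J. Phys. A **15**, L81 (1982).
13. W. L. Winterbottom, Acta Metall. **15**, 303 (1967).
14. Y. Peres and P. Winkler, Commun. Math. Phys. **323**, 1007 (2013); J. A. Fill and J. Kahn, Ann. Appl. Probab. **23**, 1778 (2013).
15. T. Bodineau, D. Ioffe and Y. Velenik, J. Math. Phys. **41**, 1033 (2000).
16. M. Wouts, Commun. Math. Phys. **289**, 157 (2009).
17. J. T. Chayes, L. Chayes and R. H. Schonmann, J. Stat. Phys. **49**, 433 (1987).
18. N. Berger, C. Kenyon, E. Mossel and Y. Peres, Probab. Theory Relat. Fields **131**, 311 (2005).
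19. R. Durrett, Ann. Probab. **12**, 999 (1984).
20. B. M. McCoy and T. T. Wu, Phys. Rev. **162**, 436 (1967); J. Fröhlich and C.-E. Pfister, Commun. Math. Phys. **112**, 51 (1987).
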